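# A short proof of the discrete Weil inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triangulated disc with $n$ boundary vertices and all internal degrees at least $6$ has at most $\lfloor n^2/12+n/2+1\rfloor$ vertices. This bound is attained in the triangular lattice for every $n\ge 3$. We give a short proof whose only outside ingredient is the bound $3v-6$ on the number of edges of a planar graph. It examines no bounded faces and never cuts the graph into pieces.

## 1. The theorem

Plane graphs are finite and simple, but need not be connected. A vertex is *outer* if it is incident with the unbounded face, and *inner* otherwise. A *disc triangulation* is a plane graph whose unbounded face is bounded by a cycle and whose other faces are triangles.

**Theorem.** *Let $G$ be a plane graph with $V$ vertices, $n$ of them outer. If every inner vertex has degree at least $6$, then*

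$$
V\le\left\lfloor \frac{(n+3)^2+3}{12}\right\rfloor=\left\lfloor \frac{n^2}{12}+\frac n2+1\right\rfloor .
$$

*For every $n\ge3$, equality holds for some disc triangulation contained in the triangular lattice.*

For disc triangulations this is the main theorem of Angel, Benjamini and Horesh [1], a discrete analogue of Weil's isoperimetric inequality for non-positively curved discs. The statement above also contains their corollary on arbitrary simple maps in a disc.

**A correction to the constant.** The arXiv text of [1] states the bound as $\lfloor (n+3)^2/12\rfloor$. This equals the bound above unless $6\mid n$. When $6\mid n$ it is too small by one: a hexagon with a central vertex has $n=6$ and $V=7$, whereas $\lfloor 81/12\rfloor=6$. The summation in [1] omits a last layer consisting of a single vertex. We prove the correct sharp form, which is also the form in which Haslegrave and Panagiotis [4] quote the result.

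### Previous proofs

- **Angel, Benjamini and Horesh [1]** remove the boundary layer and show that the boundary length drops by at least $6$. They sort the removed triangles into seven types and derive two counting identities. They then charge triangles of one type to neighbours of three other types, with several small exceptional cases. What remains may be disconnected or have cut vertices and bridges, so it is separated into discs before the induction continues.

- **DeVos and Seymour [2]** had obtained the bound earlier by a different induction, later adapted in [5, §7]. That method finds a boundary path with degrees $3,4,\dots,4,3$ and deletes vertices along it. It carries the length of a shortest such path in a strengthened induction hypothesis, and treats chords and vertices of degree $2$ separately.

- **Oh [6]** proves a generalization that also covers the square and hexagonal lattices. His main tool is a combinatorial Gauss–Bonnet theorem with turning angles along boundary walks.

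In related work on minimum degree at least $7$, Haslegrave and Panagiotis [4] prove a layer inequality by adding a vertex in the unbounded face and summing degrees. They work inside a minimal vertex cut, count the faces between two layers, and split the next layer into minimal cuts in order to iterate.

### What is new

The contribution is the proof. Induction by deleting the boundary is an old idea, used in [1] and in Harborth's bound for penny graphs [3]. The new step is to apply one standard edge bound twice: **to the graph, and to what remains after its outer vertices are deleted**. Adding the two estimates gives the drop by $6$ in one line, which replaces the whole analysis of the removed layer.

This edge bound needs neither connectivity nor triangular faces, so the induction can run over all plane graphs. Chords, cut vertices and multiple components then require no treatment, and the induction hypothesis is used once, on the entire remainder.

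## 2. Proof of the inequality

Write $e(\cdot)$ for the number of edges. By Euler's formula, a simple planar graph with $v\ge3$ vertices has at most $3v-6$ edges. Hence a plane graph $X$ with $v\ge2$ vertices, $b$ of them outer, satisfies

$$
e(X)\le 3v-3-b. \tag{1}
$$

Indeed, placing a new vertex in the unbounded face and joining it to the $b$ outer vertices gives $e(X)+b\le 3(v+1)-6$.

We prove $12V\le (n+3)^2+3$ by induction on $V$. Let $H$ be the plane graph obtained from $G$ by deleting the outer vertices. It has $k=V-n$ vertices. Since $(n+3)^2-12n=(n-3)^2$, we must show

$$
12k\le (n-3)^2+3. \tag{2}
$$

This is clear if $k=0$. If $k=1$, the inner vertex has at least six neighbours, so $n\ge6$ and (2) holds. Now let $k\ge2$, and let $h$ be the number of outer vertices of $H$.

**Claim.** $h\le n-6$.

A vertex of $G$ of degree at most $1$ is outer, and so is its neighbour if it has one. Deleting it lowers $n$ and changes neither the set of inner vertices nor their degrees. So in proving the Claim we may assume that $G$ has no such vertex. Each outer vertex then lies on at least two edges of the unbounded face, so at least $n$ edges have both ends outer.

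The sum of the degrees of the inner vertices of $G$ counts the edges of $H$ twice, the edges with exactly one inner end once, and the edges with both ends outer not at all. Applying (1) to both $G$ and $H$, we get

$$
\begin{aligned}
6k\;&\le\; e(G)+e(H)-n\\
&\le\;\bigl(3(k+n)-3-n\bigr)+\bigl(3k-3-h\bigr)-n\;=\;6k+(n-6-h).
\end{aligned}
$$

This proves the Claim.

If a vertex of $H$ has lost a neighbour, it is outer in $H$, because the deleted edge leads from it to the unbounded face. So the inner vertices of $H$ still have degree at least $6$. The induction hypothesis for $H$ and the Claim give

$$
12k\le (h+3)^2+3\le (n-3)^2+3,
$$

which is (2). ∎

## 3. Equality for every $n\ge 3$

Take a rhombus of $m\times m$ points in the triangular lattice. Its rows parallel to the short diagonal have $1,2,\dots,m,\dots,2,1$ points. For $1\le a<m$ and $1\le b\le m$, keep only the consecutive rows with

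$$
a,\ a+1,\ \dots,\ m,\ \dots,\ b+1,\ b
$$

points. They span a convex polygon, which is a disc triangulation with all inner degrees equal to $6$. It has

$$
V=m^2-\binom a2-\binom b2,\qquad n=(a-1)+(b-1)+2(m-a)+2(m-b).
$$

Thus $n=4m-a-b-2$, and expanding gives

$$
(n+3)^2+3-12V=4(m+1-a-b)^2+3(a-b)^2. \tag{3}
$$

Given $n\ge3$, write $n+3=3m+r$ with $r\in\{-1,0,1\}$. Choose integers $a\le b\le a+1$ with $a+b=m+1-r$. Since $3m+r\ge6$, we have $m\ge2$ and $m+r\ge2$. Hence $2\le a+b\le 2m-1$, so $a$ and $b$ lie in the allowed ranges.

The resulting polygon has $4m-(m+1-r)-2=n$ boundary vertices. The right side of (3) lies between $0$ and $7$, so

$$
V=\left\lfloor\frac{(n+3)^2+3}{12}\right\rfloor .
$$

This completes the proof of the Theorem. ∎

## 4. Remarks

**Loops and multiple edges.** Nothing is lost by taking disc triangulations to be simple. Suppose loops and multiple edges are allowed, and all inner degrees are at least $6$. A cycle of length $\ell$ with $j$ vertices strictly inside it bounds a triangulated disc, which has $3j+2\ell-3$ edges by Euler's formula. Summing degrees shows that this disc has at least $3j+\ell$ edges. Hence $\ell\ge3$, so the triangulation is simple.

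**Area.** A disc triangulation has $F=2V-n-2$ triangles. For disc triangulations the inequality is therefore equivalent to $n^2\ge 6F$, the counterpart of Weil's $L^2\ge4\pi A$.

**Larger degrees.** If all inner degrees are at least $\delta\ge6$ and $k\ge2$, the count in the Claim starts with $\delta k$ in place of $6k$. It gives $h\le n-6-(\delta-6)k$, the vertex form of the layer inequality used for hyperbolic triangulations in [1, §3].
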